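# A short proof of topological order and flux braiding in the gauged Qi–Wu–Zhang insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann, Goller and Porta showed that the $\mathbb Z_2$-gauged Qi–Wu–Zhang model with a weak Hubbard interaction has massive vortices and four gapped, locally indistinguishable ground states. On these states, dressed flux loops commute up to $e^{i\pi C/2}$, where $C$ is the many-body Chern number. We give a shorter proof that uses no numerical computation. It covers every gapped value of the mass, gives exponentially small errors, and shows that the braiding phase of this model is exact at finite volume.

## 1. Setting and results

### The model

Let $t>0$, $L\in4\mathbb N$ and $\Lambda=(\mathbb Z/L\mathbb Z)^2$. Each site carries two fermion modes, with total occupation $N_x$. Each bond carries a qubit with basis $\sigma_{xy}=\pm1$. Let $\tau^1,\tau^2,\tau^3$ be the Pauli matrices and put $D_\mu=\tau^3-i\tau^\mu$ for $\mu=1,2$. In a background $\sigma$, the self-adjoint one-body Hamiltonian $h(\sigma)$ has entries

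$$h_{xx}=m\tau^3,\qquad h_{x,x+e_\mu}=-\tfrac t2\,\sigma_{x,x+e_\mu}D_\mu .$$

Writing $\hat h$ for the second quantization of $h$, set

$$H(\sigma)=\hat h(\sigma)+\lambda V,\qquad V=\sum_x(n_{x,1}-\tfrac12)(n_{x,2}-\tfrac12)=\sum_x\Big[\tfrac12(N_x-1)^2-\tfrac14\Big].$$

The full Hamiltonian is $\bigoplus_\sigma H(\sigma)$. Physical vectors are those fixed by every $G_x$, where $G_x$ is $(-1)^{N_x}$ times the flip of the four bonds at $x$.

A *vortex* is a plaquette around which $\prod\sigma=-1$. We write $n_v(\sigma)$ for the number of vortices and call $\sigma$ *flat* if there are none. Plaquettes are labelled by their lower left corners. Up to gauge, $\sigma$ is determined by its vortices and its *holonomies*, the products of $\sigma$ along straight noncontractible loops.

Let $E(\sigma)$ be the lowest eigenvalue of $H(\sigma)$ on Fock space. Two backgrounds with all holonomies equal to $-1$ are distinguished: the flat one, $\sigma_{\rm ref}$, and the one with vortices exactly on the $L^2/4$ even–even plaquettes, $\sigma_*$. Put

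$$E_{\rm ref}=E(\sigma_{\rm ref}),\qquad d=d(m,\lambda)=\frac{E(\sigma_*)-E_{\rm ref}}{L^2}.$$

*Cut $j$* consists of the bonds from $x_j=L-1$ to $x_j=0$. A *twist* $\varphi$ multiplies $h_{x,x+e_j}$ on cut $j$ by $e^{i\varphi_j}$, and $h_{x+e_j,x}$ by $e^{-i\varphi_j}$. Let $H(\varphi)$ be the twisted Hamiltonian in the background $\sigma\equiv1$. The four flat gauge classes are represented by $\sigma_\alpha$, $\alpha\in\{0,\pi\}^2$, equal to $e^{i\alpha_j}$ on cut $j$ and to $1$ elsewhere. Twisting $H(\sigma_\alpha)$ gives $H(\alpha+\varphi)$.

If $H(\varphi)$ has a nondegenerate ground state $\psi(\varphi)$ for all real $\varphi$, its curvature and Chern number are

$$F=i\langle\partial_1\psi,\partial_2\psi\rangle-i\langle\partial_2\psi,\partial_1\psi\rangle,\qquad C=\frac1{2\pi}\int_{[0,2\pi]^2}F .$$

Let $G_Z=\prod_{x\in Z}G_x$ for $Z\subset\Lambda$. Only $G_\emptyset$ and $G_\Lambda=(-1)^N$ fix a background. Hence

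$$\psi\longmapsto 2^{-(L^2+1)/2}\sum_{Z\subset\Lambda}G_Z\big(\psi\otimes|\sigma\rangle\big)\tag{1}$$

is a unitary from the even Fock space onto the physical vectors over the gauge class of $\sigma$, and it intertwines the Hamiltonians. Let $\Omega_\alpha$ be the image of $\psi(\alpha)$ for $\sigma=\sigma_\alpha$. Let $\Pi$ project onto the span of these four vectors.

### The theorems

**Theorem 1.** (a) *For all real $m,m',\lambda$ and all $\sigma$, we have $d\ge0$ and*

$$E(\sigma)\ \ge\ E_{\rm ref}+4d\,\lceil n_v(\sigma)/4\rceil\ \ge\ E_{\rm ref}+d\,n_v(\sigma),\tag{2}$$

$$d(m,\lambda)\ \ge\ d(m',0)-2|m-m'|-|\lambda|/2,\tag{3}$$

$$d(m,0)\ \ge\ \frac{t^{10}}{144\pi(|m|+2t)^9}.\tag{4}$$

*Now suppose $M=\min\{|m|,|m-2t|,|m+2t|\}>0$. There are $\lambda_0,\eta,c>0$, independent of $L$ and locally uniform in $m$, such that the following hold for $|\lambda|\le\lambda_0$, with $\epsilon_L=cL^2e^{-\eta L}$.*

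(b) *For every real twist, $H(\varphi)$ has a nondegenerate ground state with $L^2$ particles and gap at least $g=M-c|\lambda|^{1/3}\ge M/2$. The Chern number is $1$ for $-2t<m<0$, is $-1$ for $0<m<2t$, and is $0$ for $|m|>2t$.*

(c) *The four states $\Omega_\alpha$ have energies in $[E_{\rm ref},E_{\rm ref}+\epsilon_L]$. The rest of the physical spectrum is at least $E_{\rm ref}+\min\{g,4d\}$, and this minimum is positive uniformly in $L$.*

(d) *If $O$ is gauge invariant and supported in an $r\times r$ box, and $L\ge r+2$, then $\|\Pi O\Pi-\langle\Omega_0,O\Omega_0\rangle\Pi\|\le c_r\|O\|\epsilon_L$.*

We define the flux loops as in [1]. Fix a quasi-adiabatic filter [14]: a real odd function $f$ with all absolute moments finite and $\int f(u)e^{iu\omega}du=i/\omega$ for $|\omega|\ge g$. With $H$ the full twisted Hamiltonian, put

$$K_j(\varphi)=\int f(u)\,e^{iuH}(\partial_jH)e^{-iuH}du .$$

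Solve $\mathcal V_j'(s)=iK_j(se_j)\mathcal V_j(s)$ with $\mathcal V_j(0)=1$. Then $W_j=X_j\mathcal V_j(\pi)$, where $X_j$ flips the bonds of cut $j$.

**Theorem 2.** *Suppose that for every real twist $H(\varphi)$ has a nondegenerate ground state of even parity with gap at least $g$. Then $W_j\Omega_\alpha$ equals $\Omega_{\alpha+\pi e_j}$ up to a phase. Moreover:*

(a) *For the model above, with any $m$, $\lambda$ and $L$ satisfying this hypothesis,*

$$W_2W_1\Pi=e^{i\pi C/2}\,W_1W_2\Pi .$$

(b) *For any minimally coupled, number-conserving Hamiltonian with uniformly bounded range and local strength, and with $g$ independent of $L$, we have $F=C/2\pi+O(L^{-\infty})$. The relation in (a) then holds up to $O(L^{-\infty})$.*

### Previous work and what is new

Bachmann, Goller and Porta [1] proved the outer inequality in (2), with the same constant $d$. They showed $d>0$ near $(m,\lambda)=(-t,0)$ by numerical integration. In that region they obtained the remaining conclusions, with $2d$ in place of $4d$ and with errors $O(L^{-\infty})$, including an error in the braiding relation. Their proof builds on [2, 3, 4] and is the only one I know.

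Taking $m'=-t$ in (3) gives exactly their bound

$$\liminf_{L\to\infty}d\ \ge\ a_0t-2|m+t|-|\lambda|/2,\qquad a_0t=\lim_{L\to\infty}d(-t,0).$$

Their numerical value $a_0\approx0.066875$ can be inserted here unchanged; I neither use nor certify it. The bound (4) is much smaller than that value. Its role is to prove positivity, for every $m$.

The two proofs compare as follows.

| Step | In [1] | Here |
|---|---|---|
| Reflection inequality | twisted product, Duhamel series, $\beta\to\infty$ | one singular value decomposition |
| Cost linear in $n_v$ | chessboard lemma quoted from [3] | the argument that finds the vacuum, applied to $E$ minus a vortex count |
| $d>0$ | $16\times16$ Bloch matrix, numerical integration | a determinant inequality and one $2\times2$ trace |
| Splitting, indistinguishability | quasi-locality of the spectral flow | one contour shift |
| Braiding phase of the model | quoted flatness of the curvature | a rotation by $90^\circ$ |

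Theorem 1 uses one external result, the gap theorem of De Roeck and Salmhofer [6], stated in Section 3. Theorems 1(a) and 2(a) use none. The Lieb–Robinson bound is needed only for the general models of Theorem 2(b). Both results are also inputs to [1].

## 2. Vortices are massive

Fix a direction $\nu$ and an integer $w$. The reflection $\vartheta:x_\nu\mapsto2w-1-x_\nu$ exchanges $\Lambda_+=\{w-L/2\le x_\nu<w\}$ with its complement $\Lambda_-$. The bonds joining the two halves form two seams and are pairwise disjoint. So we can gauge $\sigma$ to be $+1$ on the seam at $x_\nu=w-\frac12$ and $-1$ on the other seam.

Define $\sigma^\pm$ by keeping the seam values, keeping $\sigma$ on $\Lambda_\pm$, and mirroring it onto the other half. In $\sigma^\pm$ the seams carry no vortices, and all holonomies in direction $\nu$ are $-1$.

**Lemma 3.** *The inequality*

$$2\Phi(\sigma)\ge\Phi(\sigma^+)+\Phi(\sigma^-)\tag{5}$$

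*holds for $\Phi=E$, and for $\Phi=-\log\det(h^2+\omega^2)$ with any $\omega>0$.*

*Proof.* Identify the one-body space of $\Lambda_-$ with that of $\Lambda_+$ by writing the spinor at $\vartheta x$ as $i\tau^\nu\chi(x)$. The map $\vartheta$ reverses the bonds in direction $\nu$, and conjugation by $\tau^\nu$ sends

$$\tau^3\mapsto-\tau^3,\qquad D_\nu^*\mapsto-D_\nu,\qquad D_\mu\mapsto-D_\mu\quad(\mu\ne\nu).$$

The couplings across the two seams become $-t/2$ times

$$D_\nu\, i\tau^\nu=1+i\tau^3\tau^\nu\ge0\qquad\text{and}\qquad-D_\nu^*\,i\tau^\nu=1-i\tau^3\tau^\nu\ge0 .$$

Therefore

$$h(\sigma)=\begin{pmatrix}a_+&-b\\-b&-a_-\end{pmatrix}.$$

Here $b\ge0$ is on-site and independent of $\sigma$, and $a_\pm$ is the restriction of $h(\sigma^\pm)$ to $\Lambda_+$, which is traceless. The matrix $h(\sigma^\pm)$ has the same form with both $a$'s equal to $a_\pm$.

*The determinant.* Put $Q_\pm=b^{1/2}(a_\pm+i\omega)^{-1}b^{1/2}$. The Schur complement formula gives

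$$|\det(h+i\omega)|=|\det(a_++i\omega)|\;|\det(a_-+i\omega)|\;|\det(1+Q_-^*Q_+)| .$$

Apply the Cauchy–Binet formula and the Cauchy–Schwarz inequality to the rectangular matrices $\binom1{Q_\pm}$. This gives

$$|\det(1+Q_-^*Q_+)|^2\le\det(1+Q_+^*Q_+)\det(1+Q_-^*Q_-),$$

and (5) follows.

*The energy.* We use the matrix argument of Kennedy, Lieb and Shastry [8]. On the Fock space of $\Lambda_+$, let $P$ be the parity. Let $f_j$ be the annihilation operators in an on-site basis that diagonalizes $b$, with eigenvalues $b_j$.

Consider the operators $\Psi$ on this Fock space, with the Hilbert–Schmidt inner product. The maps $\Psi\mapsto Pf_j\Psi$ and $\Psi\mapsto P\Psi f_j$ together satisfy the canonical anticommutation relations. By counting dimensions, they realize the annihilation operators of $\Lambda_+$ and $\Lambda_-$ on the full Fock space.

A bilinear $c_j^*c_k$ on $\Lambda_-$ acts as right multiplication by $\delta_{jk}-f_j^*f_k$. In particular, $N_{\vartheta x}-1$ acts as right multiplication by $1-N_x$. Hence

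$$H(\sigma)\Psi=A_+\Psi+\Psi A_--\sum_RR\Psi R^*,\qquad A_\pm=\hat a_\pm+\lambda V_{\Lambda_+},$$

where $R$ runs over the operators $\sqrt{b_j}\,f_j$ and $\sqrt{b_j}\,f_j^*$.

Take a normalized ground state with singular value decomposition $\Psi=U_+SU_-^*$. Put $\Psi_\pm=U_\pm SU_\pm^*$ and $R_\pm=S^{1/2}U_\pm^*RU_\pm S^{1/2}$. Then $\Psi_\pm$ are normalized, and

$$E(\sigma)=\operatorname{tr}\Psi_+^2A_++\operatorname{tr}\Psi_-^2A_--\sum_R\operatorname{Re}\operatorname{tr}R_-^*R_+,$$

$$E(\sigma^\pm)\le\langle\Psi_\pm,H(\sigma^\pm)\Psi_\pm\rangle=2\operatorname{tr}\Psi_\pm^2A_\pm-\sum_R\operatorname{tr}R_\pm^*R_\pm .$$

Thus $2E(\sigma)-E(\sigma^+)-E(\sigma^-)\ge\sum_R\|R_+-R_-\|_{\rm HS}^2\ge0$. ∎

The next lemma reflects a minimizer repeatedly, as in [4, 5, 9].

**Lemma 4.** *Let $\ell\in\{1,2\}$. Let $\Phi$ be a gauge-invariant real function satisfying (5) for both $\nu$ and all $w\in\ell\mathbb Z$. If $\ell=1$, then $\sigma_{\rm ref}$ minimizes $\Phi$. If $\ell=2$, then $\sigma_{\rm ref}$ or $\sigma_*$ does.*

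*Proof.* If $\sigma$ is a minimizer, so is $\sigma^+$. Start from a minimizer and apply $\sigma\mapsto\sigma^+$ with $\nu=1$ and $w=\ell,2\ell,\dots,L/2$ in turn. The step at $w$ keeps the plaquette columns $j=0,\dots,w-2$, copies column $j$ to column $2w-2-j$, and empties column $w-1$ of vortices. The last step also empties column $L-1$.

By induction on $w$, all columns end up empty if $\ell=1$. If $\ell=2$, the odd columns end up empty and the even ones equal column $0$.

Now do the same with $\nu=2$. The resulting minimizer is flat or, only if $\ell=2$, has the vortices of $\sigma_*$. The first stage makes all horizontal holonomies $-1$. The second preserves this and makes all vertical holonomies $-1$. ∎

**Proof of (2).** Lemma 4 with $\ell=1$ and $\Phi=E$ gives $d\ge0$.

Let $n_0$ count the vortices on even–even plaquettes. For even $w$, the reflection permutes these plaquettes and none lies on a seam. So $2n_0(\sigma)=n_0(\sigma^+)+n_0(\sigma^-)$, and Lemma 4 with $\ell=2$ applies to

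$$\Phi=E-4d\,n_0 .$$

By the definition of $d$, this function equals $E_{\rm ref}$ at both $\sigma_{\rm ref}$ and $\sigma_*$. Hence $E\ge E_{\rm ref}+4d\,n_0$. Some translate of $\sigma$ has $n_0\ge\lceil n_v/4\rceil$, which proves (2). ∎

**Proof of (3).** We have $\|V\|\le L^2/4$ and $\|\partial_mH\|\le L^2$. Apply these bounds to both energies in the definition of $d$. ∎

**Proof of (4).** Write $h_0=h(\sigma_{\rm ref})$ and $h_*=h(\sigma_*)$. At $\lambda=0$ we have $E=-\frac12\operatorname{tr}|h|$. As in Lieb and Loss [10], use $|x|=\frac1\pi\int_0^\infty\log(1+x^2/\omega^2)\,d\omega$ to get

$$d(m,0)=\frac1{2\pi L^2}\int_0^\infty\Delta(\omega)\,d\omega,\qquad\Delta(\omega)=\log\frac{\det(1+h_0^2/\omega^2)}{\det(1+h_*^2/\omega^2)} .$$

Lemmas 3 and 4 give $\Delta(\omega)\ge0$ for every $\omega$, a diamagnetic inequality in the spirit of [11]. It therefore suffices to bound $\Delta$ from below for large $\omega$, where only short closed walks matter.

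The trace of $h^2$ does not depend on $\sigma$. In $\operatorname{tr}h^4$, only walks around a plaquette depend on $\sigma$. (For $L=4$, straight winding walks contribute nothing, because $D_\mu^2=0$.) Each plaquette carries eight such walks, and

$$\operatorname{tr}D_1D_2D_1^*D_2^*=\operatorname{tr}\big[(1-\tau^1-\tau^2-i\tau^3)(1+\tau^1+\tau^2-i\tau^3)\big]=-4 .$$

So a plaquette contributes $-2t^4\prod\sigma$, and each vortex raises $\operatorname{tr}h^4$ by $4t^4$. Hence

$$\operatorname{tr}h_*^4-\operatorname{tr}h_0^4=t^4L^2 .$$

Since $D_\mu^2=0$ and $D_\mu D_\mu^*+D_\mu^*D_\mu=4$, the hopping in each direction squares to $t^2$. Thus $\|h\|\le\rho:=|m|+2t$.

For $x\ge0$ we have $x-\frac{x^2}2\le\log(1+x)\le x-\frac{x^2}2+\frac{x^3}3$. Consequently

$$\frac{\Delta(\omega)}{L^2}\ \ge\ \frac{t^4}{2\omega^4}-\frac{2\rho^6}{3\omega^6}\ \ge\ \frac{t^4}{3\omega^4}\qquad\text{for }\omega\ge\frac{2\rho^3}{t^2}.$$

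Integrating over this range gives (4). ∎

## 3. The four ground states

For a normal-ordered polynomial $Y$ in the fermion operators, let

$$\|Y\|_{\rm loc}=\sum_{p+q>0}3^{p+q}\max_j\sum|\text{coefficient}| .$$

The inner sum runs over the monomials with $p$ creation and $q$ annihilation operators that involve mode $j$.

**Gap theorem** (De Roeck–Salmhofer [6, Theorems 1 and 3 and the decay estimate linking them]). *Let $h$ be a self-adjoint one-body Hamiltonian on $\Lambda$ with bounded range, bounded entries and no spectrum in $(-M,M)$. There are $\kappa,c>0$, depending only on $M$ and these bounds, with the following property. Let $Y$ be even, not necessarily self-adjoint, with $\|Y\|_{\rm loc}\le\kappa$. Then $\hat h+Y$ has a simple eigenvalue whose real part lies at least $M/2$ below the real parts of all other eigenvalues. For $Y=\lambda V$, this distance is at least $M-c|\lambda|^{1/3}$.*

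Choose $\lambda_0$ so that $\lambda_0\|V\|_{\rm loc}<\kappa/3$ and $c\lambda_0^{1/3}\le M/2$, and so that $\lambda_0$ is below the right side of (4). By (3), $d$ is then positive uniformly in $L$.

**Proof of Theorem 1(b).** On plane waves with $k=(2\pi n+\varphi)/L$, the twisted one-body Hamiltonian is $v(k)\cdot\tau$, where

$$v=\big(-t\sin k_1,\,-t\sin k_2,\,m-t\cos k_1-t\cos k_2\big).$$

The function $|v|^2$ is affine in each $\cos k_j$. Its minimum is therefore attained on $\{0,\pi\}^2$ and equals $M^2$. The gap theorem now gives nondegeneracy and the gap.

The particle number and $C$ are integers that depend continuously on $\lambda$, so we compute them at $\lambda=0$. There the ground state fills the $L^2$ orbitals of the lower band, and their curvatures add. The band curvature is $\frac12\hat v\cdot(\partial_1\hat v\times\partial_2\hat v)$, where $\hat v=v/|v|$. As $\varphi$ varies, the momenta sweep the Brillouin zone once, so $C$ is the degree of $\hat v$.

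The preimages of the north pole are the points $k\in\{0,\pi\}^2$ with $v_3>0$. Each counts with sign $\cos k_1\cos k_2$. Thus $C=\mathbf 1_{m>-2t}-2\cdot\mathbf 1_{m>0}+\mathbf 1_{m>2t}$. ∎

To compare different twists we make them complex, in the manner of the imaginary vector potential of [12].

**Lemma 5.** *Let $A$ be a fermionic operator with $\|A\|\le1$, supported in an $r\times r$ box inside $\{0,\dots,L-1\}^2$. As the real twist varies, the ground state energy of $H(\varphi)$ varies by at most $\epsilon_L$, and $\langle\psi(\varphi),A\psi(\varphi)\rangle$ varies by at most $c_r\epsilon_L$.*

*Proof.* Since $\psi(\varphi)$ has a definite particle number, we may assume that $A$ conserves it. The family $H(\varphi)+zA$ is entire in $(\varphi,z)\in\mathbb C^3$ and $2\pi$-periodic in each $\varphi_j$.

Conjugate this family by

$$T=\exp\Big(-\frac1L\sum_x(x\cdot\operatorname{Im}\varphi)\,N_x\Big),\qquad x\in\{0,\dots,L-1\}^2 .$$

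This spreads the imaginary twist evenly, leaving a factor $e^{\mp\operatorname{Im}\varphi_j/L}$ on each hop in direction $j$. So for $|\operatorname{Im}\varphi_j|\le\eta L$ with $\eta\le1$,

$$T^{-1}\big(H(\varphi)+zA\big)T=\hat h(\operatorname{Re}\varphi)+Y,\qquad\|Y\|_{\rm loc}\le|\lambda|\,\|V\|_{\rm loc}+c\eta+c_r|z| .$$

The last bound holds because $A$ conserves particle number, so $T^{-1}AT$ involves only coordinate differences within the box.

Choose $\eta$ and $z_r$ with $c\eta<\kappa/3$ and $c_rz_r<\kappa/3$. For $|z|\le z_r$, the gap theorem shows that the eigenvalue $\mathcal E(\varphi,z)$ of least real part is unique and simple. It is therefore holomorphic, and periodic in $\varphi$. It is bounded by the norm of the conjugated operator, which is $O(L^2)$.

Shifting contours to $\operatorname{Im}\varphi_j=\pm\eta L$ bounds its $n$-th Fourier coefficient by $cL^2e^{-\eta L(|n_1|+|n_2|)}$. Hence, for real $\varphi,\varphi'$ and $|z|\le z_r$,

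$$|\mathcal E(\varphi,z)-\mathcal E(\varphi',z)|\le cL^2e^{-\eta L}.$$

At $z=0$ this is the first claim. The second follows from Cauchy's estimate in $z$, since $\partial_z\mathcal E(\varphi,0)=\langle\psi(\varphi),A\psi(\varphi)\rangle$. ∎

**Proof of Theorem 1(c).** Decompose the physical space into gauge classes using (1). By (2), every class has energy at least $E_{\rm ref}$, and a nonflat class has energy at least $E_{\rm ref}+4d$.

In a flat class, $\psi(\alpha)$ has an even number $L^2$ of particles. So the lowest physical state is $\Omega_\alpha$, and all other eigenvalues lie at least $g$ higher. Lemma 5 bounds the splitting. ∎

**Proof of Theorem 1(d).** The projection $\Pi$ is translation invariant, so we may assume that the box $B$ does not touch the cuts. Then $O$ commutes with the holonomies along two loops avoiding $B$. These distinguish the four $\Omega_\alpha$, so the off-diagonal matrix elements vanish.

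On the diagonal, (1) gives

$$\langle\Omega_\alpha,O\Omega_\alpha\rangle=\tfrac12\sum_Z\big\langle\psi(\alpha)\otimes\sigma_\alpha,\ G_ZO\,(\psi(\alpha)\otimes\sigma_\alpha)\big\rangle .$$

A term vanishes if $G_Z$ flips a bond outside $B$. So either $Z$ or its complement lies in $B$, and the two cases contribute equally. The expectation is therefore $\langle\psi(\alpha),A\psi(\alpha)\rangle$, where

$$A=\sum_{Z\subset B}\langle\sigma_\alpha|G_ZO|\sigma_\alpha\rangle .$$

This is a fermionic operator in $B$ with norm at most $2^{r^2}\|O\|$. It does not depend on $\alpha$, because $\sigma_\alpha=1$ on all bonds meeting $B$. Now apply Lemma 5. ∎

## 4. The loop algebra

We first express the commutator as a holonomy, following the idea of [1, 2]. The operators $K_j$ commute with every $G_x$ and preserve the background. In a flat background, let $\chi$ be an eigenvector with excitation energy $\omega\ge g$. The properties of $f$ give

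$$\langle\chi,iK_j\psi\rangle=-\frac{\langle\chi,(\partial_jH)\psi\rangle}{\omega},\qquad\langle\psi,K_j\psi\rangle=0 .$$

By first-order perturbation theory, $iK_j\psi=\partial_j\psi-\langle\psi,\partial_j\psi\rangle\psi$. Thus $K_j$ generates parallel transport.

It follows that $W_j$ transports $\psi(\alpha)$ from $\alpha$ to $\alpha+\pi e_j$ and replaces $\sigma_\alpha$ by $\sigma_{\alpha+\pi e_j}$. Since $W_j$ commutes with every $G_x$, it maps $\Omega_\alpha$ to a phase times $\Omega_{\alpha+\pi e_j}$.

The product $W_2W_1$ transports along the bottom and right sides of the square $\Gamma_\alpha=\alpha+[0,\pi]^2$. The product $W_1W_2$ transports along the left and top sides. By Stokes' theorem,

$$W_2W_1\Omega_\alpha=\exp\Big(i\int_{\Gamma_\alpha}F\Big)\,W_1W_2\Omega_\alpha .\tag{6}$$

**Proof of Theorem 2(a).** Rotate the lattice about the point where the cuts cross, $(x_1,x_2)\mapsto(L-1-x_2,\,x_1)$. Rotate the spinors by $e^{-i\pi\tau^3/4}$. This sends

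$$e_1\mapsto e_2,\qquad e_2\mapsto-e_1,\qquad D_1\mapsto D_2,\qquad D_2\mapsto D_1^* .$$

It exchanges the two cuts and fixes the on-site terms. So a unitary independent of $\varphi$ maps $H(\varphi_1,\varphi_2)$ to $H(-\varphi_2,\varphi_1)$, and therefore

$$F(\varphi_1,\varphi_2)=F(-\varphi_2,\varphi_1).$$

This rotation of the twist torus permutes the four squares $\Gamma_\alpha$ cyclically. Each thus carries exactly a quarter of $\int F=2\pi C$. Insert this in (6). ∎

Rotations of the twist torus were used in [13] to compute $C$ modulo $4$. The proof for the gauged Qi–Wu–Zhang model is now complete.

## 5. General gapped matter

Without rotation symmetry we use locality. The following is a direct version of the argument of [15].

**Proof of Theorem 2(b).** Write $\approx$ for equality up to $O(L^{-\infty})$, uniformly in the twists. Put $Y(u)=e^{iuH}Ye^{-iuH}$ and $\tilde Y=\int f(u)Y(u)\,du$.

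The Lieb–Robinson bound [7, Theorem 3.1] gives constants $c,v_0$ such that even operators $Y,Y'$ with supports at distance $l$ satisfy

$$\|[Y(u),Y']\|\le cL^4\|Y\|\|Y'\|\,e^{v_0|u|-l}.$$

Suppose $l\ge L/8$ and both norms are $O(L)$. Then $[Y(u),Y'(s)]\approx0$ for $|u|,|s|\le L/(32v_0)$. Larger times contribute only $O(L^{-\infty})$ to the integrals below, because all moments of $f$ are finite.

Add a twist $\theta$ on the cut parallel to cut 1 at distance $L/2$. The resulting Hamiltonian is conjugate to $H(\varphi+\theta e_1)$ by a phase rotation of half the torus, and this rotation does not depend on $\varphi$. Put $J_j=\partial_{\varphi_j}H$ and $J'=\partial_\theta H$, and let $\langle\cdot\rangle$ denote the ground state expectation. Section 4 gives

$$F(\varphi+\theta e_1)=i\langle[\tilde J_1,\tilde J_2]\rangle,\qquad\partial_\theta\langle O\rangle=\langle\partial_\theta O\rangle+i\langle[O,\tilde J']\rangle .$$

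Split $J_2=A+B$, where $A$ contains the terms that come within $L/4$ of cut 1. Since $B$ is far from $J_1$, we have $[\tilde J_1,\tilde B]\approx0$.

Each $Y\in\{J_1,A\}$ is independent of $\theta$ and far from $J'$. Hence

$$[\tilde Y,\tilde J']\approx0,\qquad\partial_\theta\tilde Y=i\int f(u)\int_0^u[J'(s),Y(u)]\,ds\,du\approx0 .$$

The Leibniz rule now gives $\partial_\theta\langle[\tilde J_1,\tilde A]\rangle\approx0$. So $F(\varphi+\theta e_1)\approx F(\varphi)$, and the same holds in direction 2. Thus $F$ is within $O(L^{-\infty})$ of its mean $C/2\pi$. Equation (6) completes the proof. ∎
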